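# A short proof of the moderate deviation bounds for the range of a random walk in dimension five and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asselah and Schapira proved that the range of an $n$-step simple random walk on $\mathbb Z^d$, $d\ge5$, falls $\zeta$ below its mean with probability $\exp(-\Theta(\zeta^{1-2/d}))$, for $n^{d/(d+2)}(\log n)^{2d/(d^2-4)}\le\zeta\le\varepsilon n$. We give a short proof whose only input is the bound $\mathbb P(S_j=x)\le Cj^{-d/2}$. Two applications of one elementary supermartingale inequality replace the capacity estimates and the multiscale analysis. The proof also removes the logarithm from the hypothesis.

## 1. Introduction

Let $(S_k)$ be simple random walk on $\mathbb Z^d$, $d\ge5$, started at $0$, with natural filtration $(\mathcal F_k)$. Let $R_k=\{S_0,\dots,S_k\}$, with $R_k=\emptyset$ for $k<0$. We study the event
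$$D=D(n,\zeta)=\{|R_n|-\mathbb E|R_n|\le-\zeta\}.$$
Constants depend only on $d$.

**Theorem 1.** *There are $\varepsilon,\underline\kappa,\overline\kappa>0$ such that for all $n\ge2$ and $n^{d/(d+2)}\le\zeta\le\varepsilon n$,*
$$\exp(-\underline\kappa\,\zeta^{1-2/d})\le\mathbb P(D)\le\exp(-\overline\kappa\,\zeta^{1-2/d}).$$

### Previous results

For $\zeta$ proportional to $n$, van den Berg, Bolthausen and den Hollander [5] found the exact exponential rate for the Wiener sausage, and Phetpradap [11] adapted their result to the walk.

For smaller $\zeta$, the best result I know is the main theorem of Asselah and Schapira [2, Theorem 1.1], which builds on [1]. It is Theorem 1 under the stronger hypothesis
$$\zeta\ge n^{d/(d+2)}(\log n)^{2d/(d^2-4)}.$$
They expected the logarithm to be an artefact [2, Remark 1.2]. Their upper bound has five ingredients:

1. a capacity bound, from [1], for the probability of filling a given family of cubes;
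2. the extraction of subsets of maximal capacity;
3. a folding theorem, which bounds the time spent in regions of high density;
4. a transfer of the deviation to a double sum of Green's functions;
5. a multiscale analysis of that sum.

The first two were refined in [3]. I know of no other proof.

### What is new

The proof in Section 2 uses none of these five ingredients, and needs no logarithm. The upper bound uses a single time scale and no decomposition of space. The only random walk estimate we quote is the classical bound [10, Chapter 2]
$$p_j(x):=\mathbb P(S_j=x)\le Cj^{-d/2}\qquad(j\ge1,\ x\in\mathbb Z^d).\tag{1}$$

The plan is to separate the returns of the walk to its past according to whether the time lag is below or above $T\approx\zeta^{2/d}$. Short lags give a sum of $T$-dependent variables. The number of long-lag returns has an exponential tail at scale $T$, as long as a certain potential of the past, seen from the current position, stays below $T$. After time reversal, this potential is bounded by an *additive* functional of the walk. It is therefore easy to estimate, and a union bound over the $n+1$ times finishes the proof.

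Section 3 gives two short by-products. One is the Gaussian moderate deviation principle of [2] without its logarithmic restriction. The other is that, given $D$, the walk fills a positive fraction of a single ball of volume of order $\zeta$.

### Sources of the ideas

Cutting time at scale $\zeta^{2/d}$ and the confinement strategy for the lower bound are as in [1, 2]. Time reversal for the range goes back to Dvoretzky and Erdős [7], and the linear variance bound to Jain and Orey [8]. Lemma 2 is a variant of Khas'minskii's lemma [9] with a source term.

For two independent walks, Asselah and Schapira [4] bound the potential of one range and deduce an exponential tail for the time the other walk spends in it. Their potential bound relies on the folding theorem of [2] and on a multiscale analysis. Proposition 3 follows the same outline for a walk meeting its own growing past, and bounds the potential directly.

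## 2. Proof of Theorem 1

For an integer $T\ge1$, put
$$g_T(x)=\sum_{j\ge T}p_j(x),\qquad h_T(x)=\sum_{i\ge0}\mathbb E\,g_T(x+S_i)=\sum_{j\ge T}(j-T+1)\,p_j(x).$$
Since $d>4$, (1) gives a constant $C_0$ such that
$$g_T\le C_0T^{1-d/2},\qquad h_T\le C_0T^{2-d/2}.\tag{2}$$

Let $I_k$ be the indicator that $S_k\ne S_i$ for all $i\ge0$ with $k-T<i<k$. Set
$$U=\sum_{k=0}^nI_k,\qquad L=\sum_{k=0}^n\mathbf 1\{S_k\in R_{k-T}\}.$$
Since $|R_n|=\sum_{k=0}^n\mathbf 1\{S_k\notin R_{k-1}\}$, we have
$$U-L\le|R_n|\le U.\tag{3}$$

### 2.1. A supermartingale inequality

**Lemma 2.** *Let $(X_k)$ and $(a_k)$ be nonnegative adapted processes, and let $b\ge0$ be a constant, such that*
$$\mathbb E[X_{k+1}\mid\mathcal F_k]\le X_k-a_k+b\qquad(k\ge0).$$
*Then for all $K,t>0$ and $n\ge0$,*
$$\mathbb P\Big(\sum_{k=0}^na_k\ge t,\ \max_{k\le n}X_k\le K\Big)\le2\exp\Big(\frac{(n+1)b}{K}-\frac t{2K}\Big).$$

*Proof.* On $\{X_k\le K\}$ we have $K\le K+X_k\le2K$, so $1+u\le e^u$ gives
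$$\mathbb E[K+X_{k+1}\mid\mathcal F_k]\le(K+X_k)\exp\Big(\frac{b-a_k}{K+X_k}\Big)\le(K+X_k)\exp\Big(\frac bK-\frac{a_k}{2K}\Big).$$
Hence the process
$$Z_k=(K+X_k)\prod_{i<k}\mathbf 1\{X_i\le K\}\exp\Big(\frac{a_i}{2K}-\frac bK\Big)$$
satisfies $\mathbb E[Z_{k+1}\mid\mathcal F_k]\le Z_k\mathbf 1\{X_k\le K\}$. Thus $\mathbb EZ_{n+1}\le\mathbb E[Z_0;X_0\le K]\le2K$. On the event in the statement, $Z_{n+1}\ge K\exp\big(\frac t{2K}-\frac{(n+1)b}K\big)$. Apply Markov's inequality. ∎

### 2.2. Long lags

Define the potential of the past at time $k$ by
$$\Phi^T_k=\sum_{x\in R_k}g_T(x-S_k).$$

**Proposition 3.** *For all $n,T\ge1$, $u>0$ and $t\ge4(n+1)g_T(0)$,*
$$\mathbb P\Big(\max_{k\le n}\Phi^T_k\ge u\Big)\le2(n+1)\exp\Big(-\frac{u\,T^{d/2-2}}{2C_0}\Big),\tag{4}$$
$$\mathbb P\Big(L\ge t,\ \max_{k\le n}\Phi^T_k\le T\Big)\le2\exp\Big(-\frac t{8T}\Big).\tag{5}$$

*Proof of (4).* Fix $k$. The reversed path $(S_{k-i}-S_k)_{0\le i\le k}$ is a simple random walk, so $\Phi_k^T$ is stochastically dominated by $\sum_{i=0}^kg_T(S_i)$. By the definition of $h_T$,
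$$\mathbb E[h_T(S_{i+1})\mid\mathcal F_i]=h_T(S_i)-g_T(S_i).$$
Apply Lemma 2 with $X_i=h_T(S_i)$, $a_i=g_T(S_i)$, $b=0$ and $K=C_0T^{2-d/2}$. By (2), $X_i\le K$ always holds, so $\mathbb P(\Phi_k^T\ge u)\le2e^{-u/(2K)}$. Sum over $k\le n$.

*Proof of (5).* This time take
$$a_k=\mathbf 1\{S_k\in R_{k-T}\},\qquad X_k=\sum_{j\ge k}\mathbb P\big(S_j\in R_{\min(j-T,\,k)}\,\big|\,\mathcal F_k\big).$$
Thus $X_k$ is the expected number of long-lag returns, from time $k$ on, to the path drawn so far. The term $j=k$ equals $a_k$. The first $T$ terms are each at most $1$, and the term of index $j\ge k+T$ equals $\sum_{x\in R_k}p_{j-k}(x-S_k)$. Therefore
$$X_k\le T+\Phi_k^T.$$

The sets $R_{\min(j-T,k+1)}$ and $R_{\min(j-T,k)}$ coincide unless $j\ge k+1+T$, and then they differ at most by the point $S_{k+1}$. Hence
$$\mathbb E[X_{k+1}\mid\mathcal F_k]\le X_k-a_k+\sum_{j\ge k+1+T}\mathbb P(S_j=S_{k+1}\mid\mathcal F_k)=X_k-a_k+g_T(0).$$
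Apply Lemma 2 with $b=g_T(0)$ and $K=2T$, using $(n+1)b\le t/4$. ∎

### 2.3. Short lags

Let $v=1+2\sum_{m\ge1}g_m(0)$, which is finite by (2). For a finite set $B$ of times, write $W_B=\sum_{k\in B}(I_k-\mathbb EI_k)$.

**Lemma 4.** *For all $T$ and $B$, we have $\operatorname{Var}W_B\le v|B|$ and*
$$\mathbb Ee^{\lambda W_B}\le e^{2v\lambda^2|B|}\qquad\text{for }|\lambda|\le\frac1{2T}.$$
*In particular, taking $T>n$ gives $\operatorname{Var}|R_n|\le v(n+1)$.*

*Proof.* For $j<k$, define $I_k'$ like $I_k$, but with $i\ge j$ in place of $i\ge0$. It depends only on the steps after time $j$, so it is independent of $I_j$. Also $0\le I_k'-I_k\le\mathbf 1\{S_k\in R_j\}$. Hence
$$|\operatorname{Cov}(I_j,I_k)|=\big|\mathbb E[(I_j-\mathbb EI_j)(I'_k-I_k)]\big|\le\mathbb P(S_k\in R_j)\le g_{k-j}(0).\tag{6}$$
Summing gives the variance bound.

Let $B_i=B\cap[iT,(i+1)T)$. Then $|W_{B_i}|\le T$, and $e^u\le1+u+u^2$ for $|u|\le1$, so
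$$\mathbb Ee^{2\lambda W_{B_i}}\le e^{4v\lambda^2|B_i|}.$$
The variable $W_{B_i}$ depends only on the steps $S_m-S_{m-1}$ with $(i-1)T<m<(i+1)T$. So the $W_{B_i}$ with $i$ even are independent, as are those with $i$ odd. Apply the Cauchy–Schwarz inequality to these two groups. ∎

### 2.4. The upper bound

The hypothesis of Theorem 1 forces $n\ge\varepsilon^{-(d+2)/2}$. By choosing $\varepsilon$ small, we may assume here and in §2.5 that $n$ and $\zeta$ exceed any given constant.

Let $T$ be an integer with $n\le\zeta T$ and $T^{d/2-2}\ge16C_0$. By (3),
$$D\subset\{U-\mathbb EU\le-\zeta/2\}\cup\{L\ge\zeta/2\}.$$
Since $n+1\le2\zeta T$, Lemma 4 with $\lambda=-1/(16vT)$ gives
$$\mathbb P(U-\mathbb EU\le-\zeta/2)\le\exp\Big(\frac{\lambda\zeta}2+4v\lambda^2\zeta T\Big)=\exp\Big(-\frac\zeta{64vT}\Big).$$
Also $4(n+1)g_T(0)\le8C_0\zeta T^{2-d/2}\le\zeta/2$, so (5) applies with $t=\zeta/2$. Together these give
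$$\mathbb P\Big(D,\ \max_{k\le n}\Phi_k^T\le T\Big)\le3\exp\Big(-\frac\zeta{64vT}\Big).\tag{7}$$

Take $T=\lceil\zeta^{2/d}\rceil$, which is allowed because $n\le\zeta^{1+2/d}$ and $\zeta$ is large. Adding (4) with $u=T$, we obtain
$$\mathbb P(D)\le3\exp\Big(-\frac{\zeta^{1-2/d}}{128v}\Big)+2(n+1)\exp\Big(-\frac{\zeta^{1-2/d}}{2C_0}\Big).$$
As $n\le\zeta^2$ and $\zeta$ is large, the prefactors can be absorbed into the exponential. This proves the upper bound.

### 2.5. The lower bound

By (1) the walk is transient, so $\gamma=\mathbb P(S_k\ne0\text{ for all }k\ge1)$ is positive. Set
$$m=\lceil3\zeta/\gamma\rceil,\qquad r=\lfloor\zeta^{1/d}/2\rfloor,\qquad Q=(-r,r)^d\cap\mathbb Z^d.$$
Then $|Q|\le\zeta$, and for small $\varepsilon$ we have $m\le n$ and $r\ge2$.

Let $R'=\{S_m,\dots,S_n\}$. Its size is independent of $\mathcal F_m$ and distributed as $|R_{n-m}|$. By time reversal, $\mathbb P(S_k\notin R_{k-1})\ge\gamma$ for every $k$, so
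$$\mathbb E|R_n|\ge\mathbb E|R'|+\gamma m\ge\mathbb E|R'|+3\zeta.$$
Since $|R_n|\le|R_m|+|R'|$, it follows that
$$D\supset\{R_m\subset Q\}\cap\{|R'|\le\mathbb E|R'|+\zeta\}.$$
These two events are independent. By Chebyshev's inequality and Lemma 4, the second has probability at least $1-v(n+1)/\zeta^2\ge1/2$.

For the first, let $f(x)=\prod_{i=1}^d\cos\frac{\pi x_i}{2r}$ and $\mu=\cos\frac\pi{2r}$. The average of $f$ over the neighbours of $x$ is $\mu f(x)$, so $\mu^{-k}f(S_k)$ is a martingale. It vanishes when the walk first leaves $Q$. Optional stopping gives
$$\mathbb P(R_m\subset Q)\ge\mathbb E[f(S_m);R_m\subset Q]=\mu^m\ge e^{-Cm/r^2}\ge e^{-C'\zeta^{1-2/d}}.$$
This completes the proof of Theorem 1. ∎

## 3. Two by-products

Nothing in this section is needed for Theorem 1. We write $\zeta=\zeta_n$, and $x_n\gg y_n$ means $x_n/y_n\to\infty$.

### 3.1. The whole Gaussian regime

Here we quote two classical results.

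- **Jain–Orey [8].** For $d\ge5$, $\operatorname{Var}|R_n|/n$ converges to some $\sigma^2\in(0,\infty)$.
- **Gärtner–Ellis [6, Theorem 2.3.6].** Suppose $\beta_n\to\infty$ and $\beta_n^{-1}\log\mathbb Ee^{\theta\beta_nY_n}\to\sigma^2\theta^2/2$ for all real $\theta$. Then $\beta_n^{-1}\log\mathbb P(\pm Y_n>x)\to-x^2/(2\sigma^2)$ for all $x>0$.

**Theorem 5.** *If $n^{d/(d+2)}\gg\zeta\gg\sqrt n$, then*
$$\frac n{\zeta^2}\log\mathbb P\big(\pm(|R_n|-\mathbb E|R_n|)>\zeta\big)\longrightarrow-\frac1{2\sigma^2}.$$

In [2, Theorem 1.3] this is proved when $n^{d/(d+2)}(\log n)^{-(d-2)/(d+2)}\gg\zeta\gg\sqrt n$. Theorems 1 and 5 together place the change of regime exactly at the order $n^{d/(d+2)}$.

*Proof.* Put $s=n/\zeta$ and $\beta=\zeta^2/n=\zeta/s=n/s^2$. Call a sequence of random variables $N$ *negligible* if $\beta^{-1}\log\mathbb P(|N|>\delta\zeta)\to-\infty$ for every $\delta>0$.

We have $s\gg\log n$, and
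$$s^{d/2-1}/\beta=\big(n^{d/(d+2)}/\zeta\big)^{(d+2)/2}\to\infty.$$
So we can choose integers $q\to\infty$ slowly enough that $T=\lceil s/q^2\rceil$ satisfies
$$qT=o(s),\qquad T^{d/2-1}\gg\beta+s.$$
Then $\mathbb EL\le(n+1)g_T(0)=o(\zeta)$ and $\zeta/T\gg\beta$. By Proposition 3 with $u=T$, $L$ is negligible.

Let $B$ be the set of times $k\le n$ such that $q$ divides $\lfloor k/T\rfloor$. Then $|B|\le n/q+T=o(n)$. For any fixed $M>0$, Lemma 4 with $\lambda=\pm M/s$ gives
$$\mathbb P(|W_B|>\delta\zeta)\le2e^{-(M\delta-o(1))\beta}.$$
So $W_B$ is negligible.

The remainder $V=U-\mathbb EU-W_B$ is a sum of independent centred variables, one for each run of consecutive times outside $B$. Each is bounded by $qT=o(s)$. Taylor expansion therefore gives, for fixed $\theta$,
$$\log\mathbb Ee^{\theta V/s}=(1+o(1))\,\frac{\theta^2\operatorname{Var}V}{2s^2}.\tag{8}$$

To find $\operatorname{Var}V$, let $J_k=\mathbf 1\{S_k\notin R_{k-1}\}$. Since $\mathbb P(I_k\ne J_k)\le g_T(0)$, the covariances $\operatorname{Cov}(I_j,I_k)$ and $\operatorname{Cov}(J_j,J_k)$ differ by at most $2g_T(0)$. We use this for $|j-k|<T$. For $|j-k|\ge T$ we use (6), which also holds for the $J_k$. This gives
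$$\big|\operatorname{Var}U-\operatorname{Var}|R_n|\big|\le CnT^{2-d/2}=o(n).$$
Also $\operatorname{Var}W_B\le v|B|=o(n)$, so $\operatorname{Var}V\sim\sigma^2n$.

By (8) and the Gärtner–Ellis theorem, $\beta^{-1}\log\mathbb P(\pm V>x\zeta)\to-x^2/(2\sigma^2)$ for all $x>0$. By (3), $|R_n|-\mathbb E|R_n|$ differs from $V$ by at most $|W_B|+L+\mathbb EL$, which is negligible. Take $x=1\pm\delta$ and let $\delta\to0$. ∎

### 3.2. Folding into one ball

**Theorem 6.** *There are $\alpha,A>0$ with the following property. Suppose $\zeta\gg n^{d/(d+2)}$ and $\zeta\le\varepsilon n$. Then, conditionally on $D$, with probability tending to one, some Euclidean ball of radius $A\zeta^{1/d}$ contains at least $\alpha\zeta$ points of $R_n$.*

*Proof.* Fix $0<\delta<1/(64v\underline\kappa)$ and put $T=\lceil\delta\zeta^{2/d}\rceil$. For large $n$ the estimate (7) applies, and its right side is $o(\mathbb P(D))$ by Theorem 1. Next, (4) with $MT$ in place of $T$ gives
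$$\mathbb P\Big(\max_{k\le n}\Phi_k^{MT}\ge T/2\Big)\le2(n+1)\exp\Big(-\frac{M^{d/2-2}T^{d/2-1}}{4C_0}\Big).$$
This is also $o(\mathbb P(D))$ if $M$ is a large enough fixed integer.

So, with conditional probability tending to one, some $k\le n$ satisfies
$$\frac T2<\Phi_k^T-\Phi_k^{MT}=\sum_{T\le j<MT}\ \sum_{x\in R_k}p_j(x-S_k).$$
For some such $j$, the inner sum is at least $1/(2M)$. Since $\mathbb E|S_j|^2=j<MT$, the points with $|x-S_k|>2M\sqrt T$ contribute at most $1/(4M)$ to it. By (1), every other point contributes at most $CT^{-d/2}$. Hence at least $T^{d/2}/(4CM)$ points of $R_k$ lie within distance $2M\sqrt T$ of $S_k$. ∎

This implies the occupation-time assertion of [2, Theorem 1.5] for $d\ge5$. Indeed, tile space by cubes of side $o(\zeta^{1/d})$. The cubes meeting the ball have total volume $O(\zeta)$, so those among them with occupation density below a small enough constant contain at most $\alpha\zeta/2$ visited sites. The walk thus spends time at least $\alpha\zeta/2$ in the denser cubes. We do not treat the capacity assertion of that theorem, or dimension three.
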